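# Exact Lyapunov dimension of the global attractor of the Rabinovich system

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact formula for the Lyapunov dimension of the Rabinovich three-wave system was posed as an open problem by Kuznetsov, Leonov, Mokaev, Prasad and Shrimali. We prove that, for arbitrary positive damping rates and all sufficiently strong pumping, the Lyapunov dimension of the global attractor equals that of the zero equilibrium. We also prove this equality in explicit regions of moderate pumping. These contain the classical chaotic range and all the parameters of hidden attractors and transient chaos considered by those authors. In each case, every compact invariant set avoiding the zero equilibrium has strictly smaller Lyapunov dimension. The proofs use state-dependent metrics and inequalities between time averages, and need no computer assistance.

## I. Introduction

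A dissipative system may have several attractors. An attractor is *self-excited* if its basin meets every neighborhood of some equilibrium, and *hidden* otherwise. Both kinds have been observed numerically in the Rabinovich system [1]. A simulation can miss an attractor, so it is useful to have estimates that hold on the whole global attractor.

The *Lyapunov dimension* provides such an estimate, since it bounds the Hausdorff dimension from above [2,3]. Eden asked whether it is attained at an equilibrium or a periodic orbit [4]. A related conjecture says that the Lyapunov dimension of a typical self-excited attractor is at most that of an equilibrium which excites it [1,3].

Leonov's method combines a constant metric with a Lyapunov-like function [5]. It has given exact formulas for the Lorenz system [6] and, under restrictions, for the Glukhovsky–Dolzhansky system [7,8]. For the Rabinovich system it gave an upper bound [5], and the exact formula was left open in [1]. Later work bounds the Lyapunov dimension numerically, one parameter set at a time [9,10]. In particular, Anikushin and Romanov [9] give numerical evidence that, at one parameter set of the four-parameter family (2) below, the maximum is attained on a periodic orbit. Thus attainment at an equilibrium cannot be taken for granted.

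Here we prove the exact formula in the ranges listed in Theorem 1. The general tools are known: adapted metrics [9,11,12] and auxiliary functions for time averages [13]. The new ingredients are two explicit metrics and the estimates that make them sharp.

## II. The Rabinovich system and its normalization

The system [14] is

$$
\dot X=hY-\nu_1X-YZ,\qquad \dot Y=hX-\nu_2Y+XZ,\qquad \dot Z=-Z+XY, \tag{1}
$$

with pumping $h>0$ and damping rates $\nu_1,\nu_2>0$. Put

$$
\sigma=\nu_2/\nu_1,\qquad b=1/\nu_1,\qquad r=h^2/(\nu_1\nu_2).
$$

Linear changes of coordinates and time turn (1) into the case $a=-\sigma/r$ of the generalized Lorenz system

$$
\dot x_1=\sigma(x_2-x_1)-ax_2x_3,\quad \dot x_2=rx_1-x_2-x_1x_3,\quad \dot x_3=-bx_3+x_1x_2. \tag{2}
$$

Such changes preserve the Lyapunov dimension [3].

We use the variables $(x,y,z)=(X,Y,Z)/h$ and the time $ht$. With

$$
\varepsilon=(\sigma r)^{-1/2},\qquad w=1+z,
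$$

the system becomes

$$
\dot x=-\varepsilon x+(1-z)y,\qquad \dot y=-\sigma\varepsilon y+wx,\qquad \dot z=-b\varepsilon z+xy. \tag{3}
$$

Its linearization along a solution is

$$
\dot\xi=-\varepsilon\xi+(1-z)\eta-y\zeta,\quad
\dot\eta=w\xi-\sigma\varepsilon\eta+x\zeta,\quad
\dot\zeta=y\xi+x\eta-b\varepsilon\zeta. \tag{4}
$$

The divergence is $-T$, where $T=(1+\sigma+b)\varepsilon$. The equilibrium $S_0=(0,0,0)$ has the eigenvalue $-\Lambda$, where

$$
\Lambda=\tfrac12(1+\sigma)\varepsilon+R,\qquad R=\sqrt{1+\delta^2},\qquad \delta=\tfrac12(\sigma-1)\varepsilon.
$$

The system has a bounded absorbing set [1,5]. Its flow $\varphi^t$ therefore has a compact global attractor $\mathcal A$, the union of all bounded complete trajectories.

## III. The Lyapunov dimension

### A. Definition and main result

Let $s_1\ge s_2\ge s_3$ be the singular values of $D\varphi^t(u)$, and let $\omega_d=s_1\cdots s_{\lfloor d\rfloor}\,s_{\lfloor d\rfloor+1}^{\,d-\lfloor d\rfloor}$. For a nonempty compact invariant set $K$, define as in [1,3]

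$$
\dim_{\rm L}(t,u)=\max\{d\in[0,3]:\omega_d\ge1\},\qquad
\dim_{\rm L}K=\inf_{t>0}\sup_{u\in K}\dim_{\rm L}(t,u).
$$

**Theorem 1.** *Let $\sigma,b>0$, and suppose that one of the following holds:*

1. *$r\ge r_0(\sigma,b)$, where $r_0(\sigma,b)$ is sufficiently large;*
2. *$b\le1$, $\ \sigma\ge3b+\frac25$, and $r\ge5$;*
3. *$b\le1$, $\ r>1$, and $(3\sigma-1)(r-1)\ge9b(r+\sigma)$.*

*Then*

$$
\dim_{\rm L}\mathcal A=\dim_{\rm L}S_0=d_0:=3-\frac{2(\sigma+b+1)}{\sigma+1+\sqrt{(\sigma-1)^2+4\sigma r}}. \tag{5}
$$

*Moreover, a compact invariant set $K$ has $\dim_{\rm L}K=d_0$ if $S_0\in K$, and $\dim_{\rm L}K<d_0$ otherwise.*

Note that $d_0=3-T/\Lambda$. We have $d_0>2$ exactly when $\sigma(r-1)>b(1+\sigma+b)$, and this holds in all three cases.

### B. Reduction to time averages

Write $\langle f\rangle$ for the integral of $f$ against an invariant probability measure. If $f$ is continuous on a compact invariant set $K$, then

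$$
\limsup_{t\to\infty}\ \sup_{u\in K}\frac1t\int_0^t f(\varphi^su)\,ds\le\max\langle f\rangle, \tag{6}
$$

where the maximum is over invariant probability measures on $K$. Indeed, these measures form a weakly compact set, which contains every limit of averages along longer and longer orbit segments.

**Lemma 1.** *Let $N$ be the length of a nonzero solution of (4) in a smooth Riemannian metric defined near $K$. Suppose that*

$$
\dot N/N\ge-\Lambda-\varrho(u) \tag{7}
$$

*on $K$, for all such solutions and a continuous function $\varrho$. Put $\varrho_K=\max\langle\varrho\rangle$. Then*

$$
\dim_{\rm L}K\le\max\{2,\ 3-T/(\Lambda+\varrho_K)\}.
$$

*Proof.* Take $\Lambda'>\Lambda+\varrho_K$. On $K$ the metric is equivalent to the Euclidean one. Hence (6) gives $s_3\ge e^{-\Lambda't}$ for all large $t$, uniformly on $K$. Since $s_1s_2s_3=e^{-Tt}$, we have $\Lambda'\ge T/3$ and

$$
\omega_d=e^{-Tt}s_3^{\,d-3}\le e^{(-T+(3-d)\Lambda')t},\qquad 2\le d\le3.
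$$

This is less than $1$ for $d>3-T/\Lambda'$. Let $\Lambda'$ decrease to $\Lambda+\varrho_K$. ∎

At $S_0$ we have $s_3\le e^{-\Lambda t}$. Thus $\omega_{d_0}\ge1$ for all $t$, and $\dim_{\rm L}S_0\ge d_0$. By Lemma 1, Theorem 1 follows once we have a metric satisfying (7) on $\mathcal A$ and a constant $c_*>0$ such that

$$
\langle\varrho\rangle\le-c_*\langle z^2\rangle\quad\text{for every invariant probability measure.} \tag{8}
$$

The strict inequality in the theorem then comes from the last assertion of the next lemma.

**Lemma 2.** *For every invariant probability measure on $\mathcal A$, and every $F$ continuous on an interval containing the range of $z$,*

$$
\langle F(z)xy\rangle=b\varepsilon\langle zF(z)\rangle,\qquad
\langle x^2\rangle=b\langle z(1-z)\rangle,\qquad
\sigma\langle y^2\rangle=b\langle zw\rangle. \tag{9}
$$

*In particular, $\langle z\rangle\ge0$ and $\langle x^2\rangle\le\sigma\langle y^2\rangle$. Also, $\langle z^2\rangle=0$ only for the point mass at $S_0$.*

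*Proof.* Derivatives along the flow have mean zero. Apply this to a primitive of $F$, and then to $x^2$ and $y^2$. The remaining assertions follow from (9). ∎

## IV. Localization of the global attractor

We repeatedly use the following fact: if $\dot f\le-cf$ on $\mathcal A$ with $c>0$, then $f\le0$ on $\mathcal A$. It follows by integrating along a bounded complete trajectory.

### A. Moderate pumping

The next lemma refines a localization known for $b=1$ and $M=2$ [5].

**Lemma 3.** *Let $b\le\min(1,\sigma)$, and let $M\in(0,2]$ satisfy*

$$
4-M^2\le2b\varepsilon M. \tag{10}
$$

*Then on $\mathcal A$*

$$
0\le z\le M,\qquad x^2\le z(M-z),\qquad y^2\le z(2+z).
$$

*Proof.* Put $I_M=x^2+z^2-Mz$ and $H=y^2-z(2+z)$. For all parameter values,

$$
\dot I_2+b\varepsilon I_2=-(2-b)\varepsilon x^2-b\varepsilon z^2,\qquad
\dot H+2\sigma\varepsilon H=2\varepsilon z\,[bw-\sigma(2+z)]. \tag{11}
$$

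The first identity gives $I_2\le0$, so $z\ge0$. The second then gives $H\le0$. Consequently $2xy\le x^2+y^2\le I_M+(M+2)z$, and

$$
\begin{aligned}
\dot I_M&=-2\varepsilon x^2-2b\varepsilon z^2+b\varepsilon Mz+(2-M)xy\\
&\le-\Big(2b\varepsilon-\frac{2-M}{2}\Big)I_M+\Big(\frac{4-M^2}{2}-b\varepsilon M\Big)z.
\end{aligned}
$$

By (10), the last term is nonpositive and $2-M\le b\varepsilon$. Hence $I_M\le0$. ∎

### B. Strong pumping

**Lemma 4.** *Fix $\sigma,b>0$. There is $C=C(\sigma,b)$ such that, for all sufficiently small $\varepsilon$,*

$$
x^2+(1-z)^2\le(5/4)^2,\qquad |y|\le C\qquad\text{on }\mathcal A.
$$

*Proof.* The function $E=x^2+(1-z)^2$ satisfies

$$
\dot E=-2\varepsilon x^2-2b\varepsilon z(z-1)\le\varepsilon\,[b-\min(2,b)E]. \tag{12}
$$

Together with (11), this bounds $E$ and $|H|$ on $\mathcal A$ by a constant $C_1\ge2$ independent of $\varepsilon$. In particular, $y$ is uniformly bounded. Put

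$$
\Omega=\{25/16\le E\le C_1,\ |H|\le C_1\}.
$$

This compact set is invariant under (3) with $\varepsilon=0$, because that flow conserves $E$ and $H$.

*Step 1: for $\varepsilon=0$, the time average of $z(z-1)$ is positive along every orbit in $\Omega$.*

Write $E=\rho^2$ with $\rho\ge5/4$, and put $G=1-H=w^2-y^2$. Then

$$
\dot z^2=P(z),\qquad \ddot z=\tfrac12P'(z),\qquad P(z)=\big(\rho^2-(1-z)^2\big)(w^2-G).
$$

So $z(t)$ either converges to a multiple root of $P$, or oscillates periodically between two simple roots. There is no multiple root in $[0,1]$, and $z(z-1)>0$ outside $[0,1]$. Thus we need only treat periodic oscillations that enter $(0,1)$.

Since $w^2-G$ increases for $z\ge0$, such an oscillation has range $[z_-,1+\rho]$. Put $z_1=\max(z_-,0)$ and $W(z)=\sqrt{w^2-G}$. We must show that $J_+>J_-$, where

$$
J_+=\int_1^{1+\rho}\frac{z(z-1)}{\sqrt P}\,dz,\qquad J_-=\int_{z_1}^1\frac{z(1-z)}{\sqrt P}\,dz.
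$$

We use the two bounds

$$
\int_1^{1+\rho}\frac{z(z-1)\,dz}{w\sqrt{\rho^2-(1-z)^2}}\ge\frac\rho2\ge\frac58,\qquad
\frac{z(1-z)}{\sqrt{\rho^2-(1-z)^2}}\le\frac13\quad(0\le z\le1).
$$

If $G\ge0$, then $W\le w$ and $W^2\ge2(z-z_1)$ for $z\ge z_1$. Hence $J_+\ge5/8>\sqrt2/3\ge J_-$.

If $G<0$, then $w/W$ increases for $z\ge0$. Let $\lambda$ be its value at $z=1$. Then $J_+\ge5\lambda/8>\lambda/3\ge J_-$.

*Step 2: small positive $\varepsilon$.*

By Step 1 and Birkhoff's theorem, $\langle z(z-1)\rangle>0$ for every invariant probability measure of the undamped flow on $\Omega$. Apply (6) to that flow and to $z(1-z)$. It gives $\tau>0$ such that $\int_{-\tau}^0z(z-1)\,dt$ has a positive lower bound over all undamped solutions with $u(0)\in\Omega$. By continuous dependence, the integral stays positive for all $u(0)\in\Omega$ when $\varepsilon$ is small.

If the maximum of $E$ on $\mathcal A$ were attained at a point $u(0)\in\Omega$, then (12) would give $E(u(-\tau))>E(u(0))$. This is impossible, since $\mathcal A$ is invariant. ∎

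## V. The exact formula for strong pumping

We prove (8) in case 1. All constants in this section depend only on $\sigma$ and $b$. By Lemma 4, $\mathcal A$ is uniformly bounded, and on it $|x|\le5/4$ and $w\ge3/4$.

Introduce

$$
\psi=\eta/w,\qquad \chi=y\eta-w\zeta,\qquad V=y^2+z^2,\qquad g=b\varepsilon z/w.
$$

Here $2\chi$ is the variation of the slowly varying function $H$. System (4) becomes

$$
\begin{aligned}
\dot\xi&=-\varepsilon\xi+(1-V)\psi+(y/w)\chi,\\
\dot\psi&=\xi+(g-\sigma\varepsilon)\psi-(x/w^2)\chi,\\
\dot\chi&=-(b\varepsilon+g)\chi-\big((2\sigma-b)\varepsilon-g\big)wy\,\psi.
\end{aligned}
$$

Take the metric

$$
N^2=e_1^2+e_2^2+e_3^2,\qquad (e_1,e_2,e_3)=\big(\xi,\ \sqrt{1+V}\,\psi,\ \chi/\sqrt\varepsilon\big).
$$

Put $p=\Lambda-\varepsilon$, $q=\Lambda-\sigma\varepsilon$ and $D=p+q$. Then $pq=1$, $D\ge2$, and $p,q,\Lambda=1+O(\varepsilon)$. Differentiation gives

$$
N\dot N+\Lambda N^2=pe_1^2+\frac{2e_1e_2}{\sqrt{1+V}}+(q+k)e_2^2+(\Lambda-b\varepsilon-g)e_3^2+\mathcal R, \tag{13}
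$$

where

$$
k=g+\frac{\dot V}{2(1+V)},\qquad |\mathcal R|\le C\sqrt\varepsilon\,(|x|+|y|)(|e_1|+|e_2|)\,|e_3|.
$$

**Lemma 5.** *Put $U=V/(1+V)$. For small $\varepsilon$, we have $|k|\le\frac85\sqrt U$ on $\mathcal A$.*

*Proof.* Since $\dot V/2=xy(1+2z)-\varepsilon(\sigma y^2+bz^2)$,

$$
k=\frac{xy(1+2z)}{1+V}+O(\varepsilon\sqrt U).
$$

The Cauchy–Schwarz inequality gives

$$
|y|\big(|z|+\sqrt{1+z^2}\big)\le\sqrt{V(1+V)},\qquad 1+\tfrac34|z|\le\tfrac54\sqrt{1+z^2}.
$$

The second inequality implies $|1+2z|\le\frac54\big(|z|+\sqrt{1+z^2}\big)$. Using $|x|\le\frac54$, we obtain $|k|\le\big(\frac{25}{16}+O(\varepsilon)\big)\sqrt U$. Finally, $\frac{25}{16}<\frac85$. ∎

Subtract $(pk/D)N^2$ from (13). The matrix of the resulting form in $(e_1,e_2)$ is

$$
\begin{pmatrix}p(1-k/D)&(1+V)^{-1/2}\\ (1+V)^{-1/2}&q(1+k/D)\end{pmatrix}.
$$

Its determinant is $U-k^2/D^2\ge9U/25$, and its trace is $2+O(\varepsilon)$. For small $\varepsilon$, both eigenvalues are therefore at least $U/10$.

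The coefficient of $e_3^2$ is at least $1/5-O(\varepsilon)$, which exceeds $U/10+1/20$. Moreover,

$$
\mathcal R\ge-e_3^2/20-C'\varepsilon(x^2+y^2)N^2.
$$

Thus (7) holds with

$$
\varrho=-pk/D-U/10+C'\varepsilon(x^2+y^2).
$$

The difference $k-g$ is the derivative of $\frac12\ln(1+V)$. Hence Lemma 2 gives

$$
\langle k\rangle=b\varepsilon\big(\langle z\rangle-\langle z^2/w\rangle\big)\ge-\tfrac43b\varepsilon\langle V\rangle,\qquad
\langle x^2+y^2\rangle\le(1+\sigma)\langle V\rangle.
$$

Since $V$ is uniformly bounded, $U/10\ge c_1V$ for some $c_1>0$. Therefore

$$
\langle\varrho\rangle\le-(c_1-C''\varepsilon)\langle V\rangle.
$$

For small $\varepsilon$, that is, for large $r$, this implies (8). Case 1 is proved.

## VI. The exact formula for moderate pumping

In cases 2 and 3 we have $b\le\min(1,\sigma)$. Throughout this section, $M\in(0,2]$ satisfies (10), and $m=19/18$.

### A. The metric

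The function $z\dot z/w^2$ has mean zero, and $xy=\dot z+b\varepsilon z$. Also $y^2/w^2\le1-w^{-2}\le8/9$ by Lemma 3. Hence

$$
\Big\langle\frac{xy\dot z}{w^2}\Big\rangle=\Big\langle\frac{\dot z^2}{w^2}\Big\rangle\le\Big\langle\frac{x^2y^2}{w^2}\Big\rangle\le\frac89\langle x^2\rangle. \tag{14}
$$

**Lemma 6.** *The metric $N^2=\xi^2+\zeta^2+\eta^2/w$ satisfies (7) with a function $\varrho$ such that*

$$
2R\langle\varrho\rangle\le m\langle x^2\rangle-\Big\langle\frac{z^2\,[3+(2-M)z]}{4w}\Big\rangle. \tag{15}
$$

*Proof.* Put

$$
\tilde\eta=\frac{\eta}{\sqrt w},\qquad k=\frac{\dot z}{2w},\qquad B=\frac12\Big((2-z)\sqrt w,\ \frac{x(2+z)}{\sqrt w}\Big).
$$

The terms $y\xi\zeta$ cancel in $N\dot N$. Since $b\le1$,

$$
N\dot N\ge-\varepsilon(\xi^2+\zeta^2)-(\sigma\varepsilon+k)\tilde\eta^2+2\tilde\eta\,B\cdot(\xi,\zeta).
$$

The smallest eigenvalue of this form is

$$
-\tfrac12\big((1+\sigma)\varepsilon+k\big)-\sqrt{(\delta+k/2)^2+|B|^2}.
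$$

Using $\sqrt s\le R+(s-R^2)/(2R)$, we obtain (7) with

$$
\varrho=\frac k2+\frac{\delta k+k^2/4+|B|^2-1}{2R}.
$$

Here $\langle k\rangle=0$, and $\langle k^2/4\rangle\le\langle x^2\rangle/18$ by (14). Finally, Lemma 3 gives

$$
|B|^2-1=x^2+\frac{x^2z^2}{4w}-\frac{z^2(3-z)}4\le x^2-\frac{z^2[3+(2-M)z]}{4w}.
$$

This proves (15). ∎

### B. An inequality between averages

To use (15), we need a bound for $\langle x^2\rangle$ that is quadratic in $z$ near $z=0$. The expression in (9) has a linear term, which we now eliminate.

**Lemma 7.** *For $\theta\ge0$, put*

$$
\beta=\frac{M^2}{4(M+1)},\qquad c=\frac{M+2}{2(M+1)}+\theta,\qquad \Delta=(\sigma-\beta)(r-1)-(M+1)\theta^2.
$$

*Let $L$ be the affine function with*

$$
L(0)=2\beta r+cM,\qquad L(M)=M\big[\tfrac12M(r-1)+\sigma-(M+1)\theta\big].
$$

*Then*

$$
\Delta\langle x^2\rangle\le b\,\big\langle z^2L(z)/w\big\rangle. \tag{16}
$$

*Proof.* Average the identity

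$$
\frac{d}{dt}\frac{xy}{w}=x^2+\frac{(1-z)y^2}{w}-(1+\sigma)\varepsilon\frac{xy}{w}-\frac{xy\dot z}{w^2}.
$$

By (9), (14) and $x^2+z^2\le Mz$,

$$
\langle x^2\rangle\le\Big\langle\frac{Mz-1}{w^2}\,y^2\Big\rangle+(1+\sigma)b\varepsilon^2\Big\langle\frac zw\Big\rangle. \tag{17}
$$

Put $\ell=(M+2-Mz)/w$. Then

$$
\frac{Mz-1}{w^2}\,y^2=\beta y^2-\frac{\ell^2y^2}{4(M+1)}\le\beta y^2+(M+1)c^2\varepsilon^2x^2-c\varepsilon\ell xy,
$$

because $(\ell y-2(M+1)c\varepsilon x)^2\ge0$. Insert this in (17), apply (9) to $\langle y^2\rangle$ and $\langle\ell xy\rangle$, and multiply by $\varepsilon^{-2}=\sigma r$. With $\alpha=\beta r+1+\sigma-c(M+2)$, the result is

$$
\big(\sigma r-(M+1)c^2\big)\langle x^2\rangle\le b\Big\langle\frac zw\big[\alpha+(2\beta r+cM)z+\beta rz^2\big]\Big\rangle.
$$

Now subtract $\alpha\langle x^2\rangle=\alpha b\langle z(1-z^2)/w\rangle$, which is the second identity in (9). We obtain (16) with

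$$
\Delta=\sigma r-(M+1)c^2-\alpha,\qquad L(z)=2\beta r+cM+(\beta r+\alpha)z.
$$

Substituting $c$ and using $(M+2)^2/(4(M+1))=\beta+1$ gives the stated expressions. ∎

Suppose now that

$$
mbL(0)<\tfrac34\Delta,\qquad mbL(M)<\tfrac14(M+1)(3-M)\Delta. \tag{18}
$$

The first inequality forces $\Delta>0$. The affine function $mbL(z)/\Delta-[3+(2-M)z]/4$ is negative at both ends of $[0,M]$, and so throughout that interval. Lemmas 6 and 7 then give (8). It remains to verify (18).

### C. Verification in case 3

Take $M=2$ and $\theta=0$. Then

$$
\Delta=(\sigma-\tfrac13)(r-1)\ge3b(r+\sigma),\qquad L(0)=\tfrac23(r+2),\qquad L(2)=2(r+\sigma-1).
$$

Both values of $L$ are at most $2(r+\sigma)$. Since $2m<9/4$, both inequalities in (18) hold.

### D. Verification in case 2

Write $\sigma=3b+\frac13+\kappa$, so that $\kappa\ge\frac1{15}$. Take

$$
\gamma=0.93\,b\varepsilon,\qquad M=2-\gamma,\qquad \theta=b.
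$$

Since $b^2\varepsilon^2\le b^2/(15b+2)\le1/17$, we have $\gamma<0.23$. Condition (10) reduces to $1.07\gamma\le0.28$, so it holds.

We need three elementary estimates. First, by $r\ge5$ and the convexity of $s^{-1/2}$,

$$
(r-1)\gamma\ge0.93\,b\,\frac4{\sqrt5}\Big(\frac{10}3+\kappa\Big)^{-1/2}\ge b\,(0.91-0.14\kappa). \tag{19}
$$

Second,

$$
\frac13-\beta=\frac{\gamma(3M+2)}{12(M+1)}\ge\frac\gamma5 .
$$

Third, the number

$$
\Gamma=\frac{(M+1)(3-M)}{4mM}=\frac9{38}\Big(\frac3{2-\gamma}+\gamma\Big)
$$

satisfies $0.355+0.41\gamma\le\Gamma\le0.456$. In particular, $(M+1)(1-\Gamma)\ge2.77\cdot0.544>1.5$.

*The second inequality in (18)* is equivalent to $\Phi>0$, where

$$
\Phi=\Gamma\Delta-\frac{bL(M)}M=(r-1)\Big[\Gamma(\sigma-\beta)-b+\frac{b\gamma}2\Big]-b\sigma+(M+1)(1-\Gamma)b^2.
$$

Since $0.071+0.41\kappa\ge0.09b$, the square bracket is at least

$$
(0.355+0.41\gamma)\Big(3b+\kappa+\frac\gamma5\Big)-b+\frac{b\gamma}2\ge0.065b+0.355\kappa+1.82b\gamma.
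$$

Using $r-1\ge4$ and (19), and then $b\le1$ and $\kappa\ge1/15$, we get

$$
\Phi\ge(1.42-b-0.26b^2)\kappa-0.074b+0.15b^2\ge0.094-0.158b+0.15b^2.
$$

The last quadratic has negative discriminant, so $\Phi>0$.

*For the first inequality in (18)*, use

$$
\Delta\ge(3b+\kappa)(r-1)-3b^2,\qquad L(0)\le\tfrac23(r-1)+2+2b-\tfrac25(r-1)\gamma.
$$

Together with (19), these give

$$
\begin{aligned}
\tfrac34\Delta-mbL(0)&\ge(r-1)\big[\tfrac34(3b+\kappa)-\tfrac23mb\big]-\tfrac94b^2-2mb(1+b)+\tfrac25b(r-1)\gamma\\
&\ge2.9\kappa+4.07b-4b^2>0.
\end{aligned}
$$

This completes the proof of Theorem 1. ∎

## VII. Self-excited and hidden attractors

**Corollary.** *Under the assumptions of Theorem 1:*

1. *Eden's conjecture holds for $\mathcal A$, with the maximum attained at $S_0$.*
2. *Every attractor excited by $S_0$ satisfies the conjecture on the dimension of self-excited attractors.*
3. *Every hidden attractor $K$ satisfies $\dim_{\rm H}K\le\dim_{\rm L}K<d_0$.*

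*Proof.* The first two assertions follow from (5). An attractor containing $S_0$ attracts a neighborhood of $S_0$, so it is not hidden. The strict inequality therefore follows from Theorem 1. The bound on $\dim_{\rm H}K$ is the Douady–Oesterlé theorem [2]. ∎

Case 2 covers the following regimes from [1]. The last column evaluates (5).

| Regime reported in [1] | $\sigma$ | $b$ | $r$ | $\dim_{\rm L}\mathcal A$ |
|---|---|---|---|---|
| Self-excited attractor, $h=4.92$ | 4 | 1 | 6.0516 | ≈ 2.215 |
| Hidden attractor | 0.9965 | 0.077454 | 100 | ≈ 2.811 |
| Hidden attractor | 3.4 | 0.99 | 6.8 | ≈ 2.247 |
| Transient chaos | 3.2425 | 0.85 | 6.485 | ≈ 2.256 |

For the second row, [1] found the value $2.8111$ at $S_0$, and an upper estimate of $2.97$ from a grid on an absorbing set. Theorem 1 closes that gap.

For the classical damping rates $\nu_1=1$, $\nu_2=4$, it gives

$$
\dim_{\rm L}\mathcal A=3-\frac{12}{5+\sqrt{9+4h^2}}\qquad\text{for all }h\ge\sqrt{20}\approx4.47.
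$$

This includes the whole chaotic range $4.84\lesssim h\lesssim13.4$ reported in [1,14].

## VIII. Conclusion

The Lyapunov dimension of the global attractor of the Rabinovich system is given by (5) for all damping rates once the pumping is strong enough. The formula also holds in two explicit regions, which together contain the examples of [1]. In all these cases, only the invariant sets containing $S_0$ attain this dimension.

The theorem does not cover every parameter value. The threshold $r_0(\sigma,b)$ is not explicit. Outside cases 2 and 3, it remains open whether (5) holds on the bounded interval $(1+b)(1+b/\sigma)\le r<r_0(\sigma,b)$.
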